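\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Ex}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{P}}
\newcommand{\mb}{\mathbf}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\hS}{\widehat{\Sig}}
\newcommand{\tS}{\widetilde{\Sig}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\hA}{{\widehat A}}
\newcommand{\I}{\mb I}
\newcommand{\J}{\mb J}
\newcommand{\X}{\mb X}
\newcommand{\Z}{\mb Z}
\newcommand{\U}{\mb U}
\newcommand{\V}{\mb V}
\newcommand{\W}{\mb W}
\newcommand{\F}{\mb F}
\newcommand{\bB}{\mb B}
\newcommand{\bC}{\mb C}
\newcommand{\bD}{\mb D}
\newcommand{\bP}{\mb P}
\newcommand{\bQ}{\mb Q}
\newcommand{\bS}{\mb S}
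\newcommand{\bu}{\mb u}
\newcommand{\bv}{\mb v}
\newcommand{\bw}{\mb w}
\newcommand{\bz}{\mb z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\epsilon}
\newcommand{\kad}{\kappa_{\rm ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\title{Exact Minimax Constants and Adaptive Estimation\\
for Sparse Spiked Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the exact asymptotic minimax risk for estimating a
$p\times p$ covariance matrix with $r$ jointly $k$-sparse spikes of size at most
$\lambda$ from $n$ Gaussian observations, under the squared spectral norm.
Cai, Ma and Wu found the order of this risk. In units of
$\frac kn\log\frac pk$, we show that it is asymptotic to $2(1+\lambda)$ for a
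single spike, for diverging $\lambda$, and for $k\ge(rp)^{2/3}$. With no rank
constraint and $k\gg\log^2p$ it is asymptotic to an explicit larger number
$\kappa(\lambda)$, and for every rank it lies between these two values. We also
construct an estimator that adapts to $k$, $r$ and $\lambda$ without the condition
$k\log(ep/k)\lesssim n$, and we compute the price of adaptation. Finally, we
obtain the exact constants for rank detection and for principal subspace
estimation, with no bound on the condition number of the spikes.
\end{abstract}

\section{Introduction}

The optimal rates of convergence are now known for many classes of large
structured covariance matrices. A rate determines the minimax risk only up to an
unspecified factor. For a sparse normal mean vector the factor has long been known:
the risk is asymptotic to $2k\log(p/k)$ times the noise variance \cite{DJHS}.
We prove results of this precision for sparse spiked covariance matrices under the
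spectral norm.

\subsection{Sparse spiked covariance matrix model}

The rows of the $n\times p$ data matrix $\X$ are independent $N(0,\Sig)$ vectors,
where $\Sig$ follows the spiked model \cite{J01} with unit noise level:
\begin{equation}\label{eq:model}
\Sig=\I+\V\,\mathrm{diag}(\lambda_1,\dots,\lambda_r)\,\V',\qquad
\V'\V=\I_r,\quad \lambda_1\ge\dots\ge\lambda_r\ge0 .
\end{equation}
The set $A=\supp(\V)$ of nonzero rows of $\V$ has at most $k$ elements, and
$1\le r\le k\le p$. For $\lambda>0$, let $\Theta(k,r,\lambda)$ be the set of such
matrices with $\lambda_1\le\lambda$. This is the class $\Theta_1$ of Cai, Ma and Wu
\cite{CMW}. Let $\Gamma(k,r,\lambda)$ be the set of those with
$\lambda_r\ge\lambda$ and arbitrary $\lambda_1$, and put
$\Gamma(k,0,\lambda)=\{\I\}$. Throughout,
\[
L=1+\lambda,\qquad \ell=\log\frac{ep}{k},\qquad \eps^2=\frac{k\ell}{n},\qquad
\psi=L\eps^2+\frac{\lambda^2r}{n},
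\]
\[
\cR(\tS)=\sup_{\Sig\in\Theta(k,r,\lambda)}\Ex\|\tS-\Sig\|^2,\qquad
\cR^*=\inf_{\tS}\cR(\tS).
\]
Limits are taken along sequences of $(n,p,k,r,\lambda)$. We write $a\ll b$ for
$a/b\to0$ and $a\sim b$ for $a/b\to1$.

The main theorem of \cite{CMW} states that $\cR^*$ is of order
$\psi\wedge\lambda^2$ when $\eps$ is below a small constant. The estimator there
needs to know $k$, and adaptation to $k$ is posed as an open problem.

\subsection{Main contributions}

We study the leading constant of $\cR^*$ in the regime where the rate is given by
its sparse term:
\begin{equation}\label{eq:regime}
k\to\infty,\qquad p/k\to\infty,\qquad
\frac{\lambda^2r}{n}\ll L\eps^2\ll\lambda^2 .
\end{equation}
For fixed $\lambda$ and any $r\le k$, the last condition says only that
$\eps\to0$. For large $\lambda$ it allows $k\gg n$. Define, for $t\in[0,1]$,
\begin{equation}\label{eq:kappa}
f(t)=\sqrt{2Lt(1-t)+t^2},\qquad g(t)=\sqrt{2Lt(1-t)},\qquad
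\kappa=\kappa(\lambda)=\max_{t}\,\big(f(t)+g(t)\big)^2 .
\end{equation}
Our main result is that under \eqref{eq:regime},
\begin{equation}\label{eq:main}
\cR^*\sim
\begin{cases}
2(1+\lambda)\,\dfrac kn\log\dfrac pk,
 &\text{if } r=1,\ \text{ or }\lambda\to\infty,\ \text{ or } k\ell\gg(rp)^{2/3},\\[2ex]
\kappa(\lambda)\,\dfrac kn\log\dfrac pk,
 &\text{if } r\gg\ell^2\ \text{ and }\ \log(k/r)\ll\ell .
\end{cases}
\end{equation}
The second case contains the model with no rank constraint, $r=k$, for all
$\log^2p\ll k\ll p$. Taking $t=1/2$ for the lower bound, and using
$(f+g)^2\le2(f^2+g^2)$ for the upper bound, we get
\[
2L<\kappa\le\frac{8L^2}{4L-1}\le 2L+\frac23 .
\]
So for fixed $\lambda$ the constant depends on the rank, although the rate does not.
In the cases of \eqref{eq:regime} not listed in \eqref{eq:main} we do not determine
the constant, but we prove that it lies between $2L$ and $\kappa$.

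The upper bounds all start from one estimator $\hS$ that uses none of
$k,r,\lambda$. Its risk is of order at most $\psi$ whenever $\psi\le\lambda^2$.
This answers the adaptation question of \cite{CMW} and removes the condition on
$\eps$. Adaptation does affect the constant. If $r\ge2$ and $\log(k/r)\ll\ell$,
the best constant available to rate-adaptive estimators is
\begin{equation}\label{eq:kad}
\kad=4\max_tf(t)^2=\frac{4(1+\lambda)^2}{1+2\lambda}\in(2L+1,\,4L].
\end{equation}
At $\lambda=1$ the three constants are $2L=4$, $\kappa\approx4.55$ and $\kad=16/3$.

The other two results of \cite{CMW} are sharpened as well. For $k\ll n\wedge p$,
the boundary for exact recovery of the rank is
\begin{equation}\label{eq:boundary}
\lambda_r-\log(1+\lambda_r)=\frac{2k}{n}\log\frac pk .
\end{equation}
It reads $\lambda_r\sim2\eps$ when $\eps\to0$; in \cite{CMW} it is placed between
$\eps/6$ and a large multiple of $\eps$. For the principal subspace we obtain the
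risk
\begin{equation}\label{eq:sub}
\inf_{\widetilde\bPi}\sup_{\Sig\in\Gamma(k,r,\lambda)}
\Ex\|\widetilde\bPi-\V\V'\|^2
=\frac{2(1+\lambda)}{n\lambda^2}\,\big(k-r+o(k)\big)\log\frac pk ,
\end{equation}
provided $k\ll p$, $r\ll n$ and $L\eps^2\ll\lambda^2$. Neither result needs a
bound on $\lambda_1/\lambda_r$, and \eqref{eq:sub} does not need the condition
$\log\lambda\lesssim\log n\lesssim\log p$ of \cite{CMW}.

\subsection{Other related work}

Rates for sparse eigenvectors and subspaces under the Frobenius norm are given in
\cite{BJNP,CMW13,VL}, and rates for rank-one detection in \cite{BR}. Adaptive
procedures appear in \cite{CMW13,GZ}. Posterior contraction at the spectral norm
rate is proved in \cite{XXPC} under restrictions on the rank and the spikes. These
results all hold up to constant factors.

The number $2\eps$ in \eqref{eq:boundary} is known for a single random spike. The
corresponding threshold for the Wigner model is established in
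\cite{BMVVX,PWB,NWZ}, and the Wishart model with $k\asymp p\asymp n$ is studied in
\cite{PWBM}. Barbier and Macris \cite{BM} locate the transition at $2\eps$ in the
spiked covariance model with a Bernoulli--Rademacher prior, $n\asymp p$ and
$k\asymp p^{\alpha}$, $\alpha>2/3$. What \eqref{eq:boundary} adds is the worst case
over spikes of any rank, adaptation to $k$, and the whole range $k\ll n\wedge p$.
We are not aware of earlier versions of \eqref{eq:main}, \eqref{eq:kad} or
\eqref{eq:sub}.

\subsection{Organization}

Section~\ref{sec:proc} defines the estimators. Sections~\ref{sec:upper} and
\ref{sec:lower} state the upper and lower bounds. Section~\ref{sec:disc} describes
what remains open, and Section~\ref{sec:proofs} contains the proofs.

\section{Estimation Procedure}\label{sec:proc}

\paragraph{Notation}
Let $\bS=\X'\X/n$. We write $\|\cdot\|$ for the spectral or Euclidean norm,
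$\|\cdot\|_{\rm F}$ for the Frobenius norm, and $\sigma_i$ for the $i$th largest
singular value. Submatrices are denoted by $\bS_{GT}$, $\X_{*G}$ and $\V_{G*}$.
For $G\subset[p]$, $\J_G$ is the coordinate projection of $\mathbb R^p$ onto $G$,
and $\bP_G$ is the orthogonal projection of $\mathbb R^n$ onto the column span of
$\X_{*G}$. For a $p\times p$ matrix $\mb M$, put
$\mb M_G=\J_G\mb M\J_G+\J_{G^c}$. Constants $C$ are absolute, and constants
$C_\delta$ depend only on $\delta$; both may change from line to line.

Let $h(x)=x-\log(1+x)$ for $x\ge0$ and $h(x)=0$ for $x<0$. This function is convex,
$h(x)/x^2$ decreases from $1/2$ on $(0,\infty)$, and $e^y\ge1+y+y^2/2$ gives
\begin{equation}\label{eq:hinv}
x\le\sqrt{2h(x)}+h(x).
\end{equation}

\paragraph{Estimators}
As in \cite{CMW}, we look for a set of features outside of which the data show no
signal. An exact constant requires two more things. The evidence of signal must be
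measured on the likelihood scale, and the selected set must contain almost no noise
features.

For disjoint $G,T\subset[p]$ define
\begin{equation}\label{eq:J}
\cJ(T\mid G)=\max\sum_i\Big\{\frac12\|\bP_G\X\bw_i\|^2
+\frac n2\,h\Big(\frac1n\|(\I-\bP_G)\X\bw_i\|^2-1\Big)\Big\},
\end{equation}
where the maximum is over orthonormal systems $(\bw_i)$ of $|T|\wedge2$ vectors
supported in $T$. The first term measures correlation with the features in $G$, and
the second measures excess residual variance.

Fix $\delta\in(0,1/4)$. Let $K=2(1+K_0)/\delta^2$, where $K_0=K_0(\delta)$ is the
constant of Lemma~\ref{lem:null}. Put $s_j=j(K+\log(p/j))$, which increases in
$j\in[p]$, and
\[
\Delta_j(G)=\max_{T\subset G^c}\Big\{\cJ(T\mid G)-(1+\delta)\frac{s_j}{j}|T|\Big\}\ge0,
\qquad
D_m(G)=\max_{m\le j\le p}\frac{\Delta_j(G)}{s_j}.
\]
In the manner of Lepski \cite{Lepski}, let $\hat k$ be the least $m\in[p]$ for which
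\begin{equation}\label{eq:select}
\min_{G\subset[p]}\big\{D_m(G)+\delta|G|/m\big\}\le2\delta .
\end{equation}
It exists because $m=p$, $G=[p]$ qualifies. Let $\hA$ be a minimizer in
\eqref{eq:select} for $m=\hat k$. The covariance estimator is
\[
\hS=\bS_{\hA}.
\]
For a given $r$, the subspace estimator $\widehat\bPi$ is the projection onto the
span of $r$ leading eigenvectors of $\hS$. The rank estimator is
\[
\hat r=\max\Big\{l:\ \frac n2\,h\big(\sigma_l(\bS_{GG})-1\big)>(1+2\delta)s_{|G|}
\text{ for some $G$ with }|G|\ge l\Big\},\qquad \max\emptyset=0 .
\]

\section{Minimax Upper Bounds}\label{sec:upper}

The first result is non-asymptotic.

\begin{theorem}\label{thm:rate}
For all $n\ge1$, $1\le r\le k\le p$ and $\lambda>0$ with $\psi\le\lambda^2$,
\[
\sup_{\Sig\in\Theta(k,r,\lambda)}\big(\Ex\|\hS-\Sig\|^4\big)^{1/2}\le C_\delta\,\psi .
\]
\end{theorem}

The identity matrix has risk $\lambda^2$, so $\cR^*\le C(\psi\wedge\lambda^2)$ for
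all values of the parameters. We call a sequence of estimators \emph{rate-adaptive}
if $\cR(\tS)/\psi$ is bounded uniformly over all $(k,r,\lambda)$ with
$\psi\le\lambda^2$. Thus $\hS$ is rate-adaptive for every $\delta$.

\begin{theorem}\label{thm:upper}
Assume \eqref{eq:regime}.
\begin{enumerate}
\item[(a)] For every $\eta>0$ and all sufficiently small $\delta$,
$\cR(\hS)\le(1+\eta+o(1))\,\kad\,\eps^2$.
\item[(b)] $\cR^*\le(1+o(1))\,\kappa\,\eps^2$.
\item[(c)] If $r=1$, or $\lambda\to\infty$, or $k\ell\gg(rp)^{2/3}$, then
$\cR^*\le(2+o(1))L\eps^2$.
\end{enumerate}
\end{theorem}

The constants arise as follows. To first order, the error of $\hS$ consists of the
missed blocks $\Sig_{\hA^c\hA}$ and $\Sig_{\hA^c\hA^c}-\I$. Their norms $(b,c)$
lie essentially in the quarter ellipse
\begin{equation}\label{eq:ellipse}
\cE=\Big\{(b,c)\in[0,\infty)^2:\ \frac{b^2}{2L}+\frac{c^2}{4}\le\eps^2\Big\}.
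\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:support}
\max_{\cE}\big\{2b\sqrt{t(1-t)}+ct\big\}=2f(t)\eps,\qquad
\max_{\cE}\,2b\sqrt{t(1-t)}=2g(t)\eps .
\end{equation}
This leads to (a). The second missed block is positive semidefinite, so the error
can be reduced by a diagonal shift, which gives (b). In (c), the data say enough
about the missed blocks to tune the correction, even though their rows cannot be
located.

We next turn to the rank and the principal subspace.

\begin{theorem}\label{thm:rank}
Let $k\ll n\wedge p$ and $h(\lambda)\ge2(1+\eta)\eps^2$ for a fixed $\eta>2\delta$.
Then
\[
\max_{0\le r\le k}\ \sup_{\Sig\in\Gamma(k,r,\lambda)}\Pr(\hat r\ne r)\to0 .
\]
\end{theorem}

\begin{theorem}\label{thm:sub}
Let $k\ll p$, $r\ll n$ and $L\eps^2\ll\lambda^2$. Then
\[
\sup_{\Sig\in\Gamma(k,r,\lambda)}\Ex\|\widehat\bPi-\V\V'\|^2
\le\frac{2L\eps^2}{\lambda^2}\Big(1-\frac rk+C\sqrt\delta+o(1)\Big).
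\]
\end{theorem}

\section{Minimax Lower Bounds and Exact Constants}\label{sec:lower}

\subsection{Lower bounds for matrix and subspace estimation}

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:regime} in parts (a)--(c).
\begin{enumerate}
\item[(a)] $\cR^*\ge(2-o(1))L\eps^2$.
\item[(b)] If $r\gg\ell^2$ and $\log(k/r)\ll\ell$, then
$\cR^*\ge(1-o(1))\,\kappa\,\eps^2$.
\item[(c)] If $r\ge2$ and $\log(k/r)\ll\ell$, then every rate-adaptive sequence
satisfies $\cR(\tS)\ge(1-o(1))\,\kad\,\eps^2$.
\item[(d)] Under the conditions of Theorem~\ref{thm:sub}, the left side of
\eqref{eq:sub} is at least $(2-o(1))(1-r/k)L\eps^2/\lambda^2$. This holds even on
the subclass $\lambda_1=\dots=\lambda_r=\lambda$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:upper} and \ref{thm:lower} prove \eqref{eq:main} and the
optimality of \eqref{eq:kad}. Theorem~\ref{thm:sub} with $\delta\to0$ and part (d)
prove \eqref{eq:sub}. The condition $\log(k/r)\ll\ell$ cannot be dropped from (b):
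Theorem~\ref{thm:upper}(c) applies to $k\asymp p^{3/4}$ and $r\asymp\log^3p$.

\subsection{Lower bound for rank detection}

\begin{theorem}\label{thm:ranklower}
Let $k\ll n\wedge p$ and $h(\lambda)\le2(1-\eta)\eps^2$ for a fixed $\eta>0$. For
testing $\Sig=\I$ against $\Sig=\I+\lambda\bw\bw'$, with $\bw$ an unknown
$k$-sparse unit vector, the minimax sum of the two error probabilities tends to one.
\end{theorem}

Together with Theorem~\ref{thm:rank}, this establishes the boundary
\eqref{eq:boundary}.

\subsection{Testing for a hidden block}

Theorems~\ref{thm:lower}(b,c) and \ref{thm:ranklower} come from one construction.
Let $1\le m\le k$ and $m+kN\le p$. Let $\bu$ have independent uniform entries
$\pm m^{-1/2}$ in the first $m$ coordinates and zeros elsewhere. Divide the next
$kN$ coordinates into $k$ groups of size $N$. Let $\bw$ have one nonzero entry
$\pm k^{-1/2}$ in each group, with all positions and signs uniform and independent.
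For $\mu,c\ge0$ and $\beta\in\mathbb R$ set
\begin{equation}\label{eq:prior}
\Sig_0=\I+\mu\J_{[m]},\qquad
\Sig_{\bu,\bw}=\Sig_0+\beta\sqrt{1+\mu}\,(\bu\bw'+\bw\bu')+(\beta^2+c)\bw\bw' .
\end{equation}
Let $\Pr_0$ be the law of $\X$ under $\Sig_0$. Let $\bar\Pr$ be the joint law of
$(\bu,\bw,\X)$ when $\X$ is drawn under $\Sig_{\bu,\bw}$.

\begin{prop}\label{prop:hidden}
Suppose that $N\to\infty$, $k\ll n$, $\log(k/m)\ll\log N$, and, for a fixed
$\eta\in(0,1)$,
\begin{equation}\label{eq:KL}
\frac n2\big(\beta^2+h(c)\big)\le(1-\eta)\,k\log N .
\end{equation}
\begin{enumerate}
\item[(a)] The total variation distance between $\Pr_0$ and the law of $\X$ under
$\bar\Pr$ tends to zero.
\item[(b)] Suppose also that $m\gg\log^2N$. Let $\bz=\sqrt{1-t}\,\bu+\sqrt t\,\bw$
and $\mb K=\bar\Ex\,\bz\bz'$. Uniformly in $t\in(0,1)$ and in matrix-valued
statistics with $\|\mb T(\X)\|\le1$,
\[
\bar\Ex\,\bz'\mb T(\X)\bz-\Ex_0\tr\big(\mb T(\X)\mb K\big)\to0 .
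\]
\end{enumerate}
\end{prop}

Part (a) is not enough for the constant $\kappa$. An estimator that cannot detect
the hidden block might still treat different coordinates differently in a way that
is correlated with $\bw$. Part (b) excludes this. The random signs in $\bw$ follow
\cite{CMW}, and the proof truncates the likelihood ratio over subsets of the
support, following Butucea and Ingster \cite{BI}.

\begin{remark}
Under the conditions of Theorem~\ref{thm:ranklower}, one also has
$\cR^*\sim\lambda^2/4$ for every $r$. The estimator $(1+\lambda/2)\I$ attains this
value. Conversely, $\|\tS-\I-\lambda\bw\bw'\|\ge(\lambda-\|\tS-\I\|)_+$. By
Proposition~\ref{prop:hidden}(a), the mean errors under $\I$ and under the mixture
therefore add up to at least $(1-o(1))\lambda$.
\end{remark}

\section{Discussions}\label{sec:disc}

The main case left open by \eqref{eq:main} has bounded $\lambda$, a small rank
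$r\ge2$, and $k$ well below $p^{2/3}$. There the constant is confined to
$[2L,\kappa]$, an interval of length at most $2/3$, and we do not claim that either
endpoint is the truth. We also have only the rate when $k\asymp p$ or when the
eigenvalue term $\lambda^2r/n$ is not negligible.

Our estimators search over subsets, as do those of \cite{CMW}. Under the planted
clique conjecture, polynomial-time methods cannot reach even the order of the
detection boundary in much of the parameter range \cite{BB}. We have also used
Gaussianity and the known noise level throughout.

\section{Proofs}\label{sec:proofs}

Write $\X=\U\F'+\Z$, where $\F=\V\,\mathrm{diag}(\lambda_i^{1/2})$ and the matrices
$\U$ ($n\times r$) and $\Z$ ($n\times p$) have independent standard normal entries.
Put $\W=\U'\U/n$, and let $\bP_{\U}$ project onto the column span of $\U$. We use
the Davidson--Szarek inequality \cite{DS} in the following form. If $\mb G$ is an
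$a\times b$ standard normal matrix, then with probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:DS}
\big|\,\|\mb G\bw\|-\sqrt a\,\big|\le\sqrt b+\sqrt{2x}\qquad
\text{for all unit vectors }\bw .
\end{equation}

\subsection{Technical Lemmas}

The first lemma is the reason why $\hA$ contains few noise features.

\begin{lemma}\label{lem:sub}
For all $G,G'\subset[p]$ and $m\in[p]$, $D_m(G\cap G')\le D_m(G)+D_m(G')$.
\end{lemma}

\begin{proof}
Let $\mb x$ denote a generic row. Call a conditional law of $\mb x_T$ given
$\mb x_G$ \emph{admissible} if it has the form $\mb x_T=\mb M\mb g+\bz$. Here
$\mb M$ is a fixed $|T|\times2$ matrix, $\mb g$ given $\mb x_G$ is Gaussian with a
linear mean and a fixed, possibly singular, covariance, and $\bz$ is independent
standard normal noise. After a linear change of $\mb g$, the matrix $\mb M$ has
$|T|\wedge2$ orthonormal columns $\bw_i$ and the covariance is $\mathrm{diag}(c_i)$.
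The log-likelihood ratio of the sample against $\mb x_T\sim N(0,\I)$ is then
\[
\frac12\sum_i\Big\{\|\X\bw_i\|^2-\frac{\|\X\bw_i-\X_{*G}\mb b_i\|^2}{1+c_i}
-n\log(1+c_i)\Big\}.
\]
Maximizing over the vectors $\mb b_i$ and over $c_i\ge0$ gives the sum in
\eqref{eq:J}. So $\cJ(T\mid G)$ is the largest admissible log-likelihood ratio. In
particular it is nondecreasing in $G$.

Let $T$ be the disjoint union of $T_1$ and $T_2$. An admissible law factors into
the law of $\mb x_{T_1}$ given $\mb x_G$ and the law of $\mb x_{T_2}$ given
$\mb x_{G\cup T_1}$. Both factors are admissible, because $\mb g$ given
$\mb x_{G\cup T_1}$ is again Gaussian with a linear mean and a fixed covariance.
Hence $\cJ(T\mid G)\le\cJ(T_1\mid G)+\cJ(T_2\mid G\cup T_1)$.

Now let $T\subset(G\cap G')^c$, and take $T_1=T\cap G$ and $T_2=T\setminus G$. Then
$T_1$ is disjoint from $G'$, and monotonicity gives
$\cJ(T\mid G\cap G')\le\cJ(T_1\mid G')+\cJ(T_2\mid G)$. The penalty in $\Delta_j$
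is linear in $|T|$, so $\Delta_j(G\cap G')\le\Delta_j(G')+\Delta_j(G)$ for every $j$.
\end{proof}

\begin{lemma}\label{lem:null}
There is $K_0=K_0(\delta)$ such that for every $t>0$, with probability at least
$1-e^{-t}$,
\[
\cJ(T\mid A)\le(1+\delta)|T|\log\frac{ep}{|T|}+K_0\,(|T|+|A|+t)
\qquad\text{for all nonempty }T\subset A^c .
\]
\end{lemma}

\begin{proof}
Condition on $\X_{*A}$ and let $d\le|A|$ be the rank of $\bP_A$. Fix $T\subset A^c$
of size $j$, so that $\X_{*T}=\Z_{*T}$. Fix also $x>0$ and $\eta\in(0,1)$. For unit
$\bw$ supported in $T$ put
\[
a(\bw)=\|\bP_A\Z\bw\|,\qquad y(\bw)=\|(\I-\bP_A)\Z\bw\|,\qquad
b(\bw)=\sqrt{n\,h(y(\bw)^2/n-1)} .
\]
Then $\sqrt{2\cJ(T\mid A)}$ is the maximum over orthonormal systems of the
Euclidean norm of $(a(\bw_i),b(\bw_i))_i$.

For a fixed system these at most four variables are independent. Gaussian
concentration and the Chernoff bound for $\chi^2_n$ give
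$\Pr(a>\sqrt d+v)\le e^{-v^2/2}$ and $\Pr(b>v)\le e^{-v^2/2}$. So the norm is
stochastically at most $\sqrt{2d}+\sqrt{2E}$, where $E$ is a sum of four independent
standard exponentials. By Markov's inequality,
$\Pr(E>(1+\eta)x)\le(1+1/\eta)^4e^{-x}$. We apply this on an $\eta$-net of the
systems for the metric $\max_i\|\bw_i-\tilde\bw_i\|$. The net can be taken to have
at most $(3/\eta)^{2j}$ points.

It remains to bound Lipschitz constants on the unit sphere. Let $y_+$ and $y_-$ be
the maximum and minimum of $y$. By \eqref{eq:DS}, with probability at least
$1-4e^{-x}$, the function $a$ is $(\sqrt d+\sqrt j+\sqrt{2x})$-Lipschitz and
$y_+-y_-\le2(\sqrt j+\sqrt{2x})$. The function $y$ is $y_+$-Lipschitz, and the
quadratic form $y^2$ is $(y_+^2-y_-^2)$-Lipschitz. Using the first fact when
$y_-\le y_+/2$ and the second otherwise, we see that $y$ is
$2(y_+-y_-)$-Lipschitz. Finally, $v\mapsto\sqrt{h(v^2-1)}$ is $2$-Lipschitz: for
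$v>1$ we have $h(v^2-1)\ge(v-1)^2$, so the derivative is at most $(v+1)/v$.

Altogether, with probability at least $1-C_\eta(3/\eta)^{2j}e^{-x}$,
\[
\sqrt{2\cJ(T\mid A)}\le(1+C\eta)\sqrt{2x}+C\sqrt{d+j}.
\]
Take $x=j\log(ep/j)+C'_\eta j+t$, with $C'_\eta$ so large that the failure
probabilities sum over all $T$ to at most $e^{-t}$. Square, using
$(v+v')^2\le(1+\eta)v^2+(1+1/\eta)v'^2$, and let $\eta$ be a small multiple of
$\delta$.
\end{proof}

\begin{lemma}\label{lem:select}
If $|A|\le k\le p$, then with probability at least $1-e^{-s_k/K}$ we have
$\hat k\le k$ and $|\hA\setminus A|\le\delta k$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:null} with $t=s_k/K\ge k$. Since $K\ge K_0$ and
$i\log(ej/i)\le j$ for all $i$, we get $\Delta_j(A)\le2j+2K_0s_k/K$ for all $j$.
For $m\le k$ and $j\ge m$ we have $s_j\ge Kj$ and $s_k/s_j\le k/m$. Therefore
\[
D_m(A)\le\delta^2k/m\qquad(m\le k).
\]
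So $G=A$ satisfies \eqref{eq:select} for $m=k$, and $\hat k\le k$. Now let
$m=\hat k$ and compare the minimizer $\hA$ with $\hA\cap A$. By
Lemma~\ref{lem:sub},
\[
\delta|\hA\setminus A|/m\le D_m(\hA\cap A)-D_m(\hA)\le D_m(A)\le\delta^2k/m .\qedhere
\]
\end{proof}

From now on write
\[
M=A\setminus\hA,\qquad \bar A=A\cup\hA,\qquad \omega^2=\cJ(M\mid\hA)/n .
\]

\begin{lemma}\label{lem:noise}
There are random variables $\rho_0,\rho\ge0$ and $Y\ge1$ with the following
properties, uniformly over all $\Sig$ of the form \eqref{eq:model} with $|A|\le k$.
\begin{enumerate}
\item[(a)] $\|\W-\I\|\le C(\rho_0+\rho_0^2)$,\quad
$\|\frac1n\Z_{*\bar A}'\Z_{*\bar A}-\I\|\le C(\rho+\rho^2)$,\quad
$\|\bP_{\U}\Z_{*\bar A}\|\le C\sqrt n\,\rho$.
\item[(b)] Each moment of $Y$ is bounded, $\rho_0^2\le Yr/n$, and
$\rho^2+\omega^2\le C_\delta Y\eps^2$.
\item[(c)] If $p/k\to\infty$, then $\rho^2\le3\delta\eps^2$ and
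$\omega^2\le(|M|/k+4\delta)\eps^2$ with probability tending to one.
\item[(d)] There are $\alpha,c\ge0$ with $\alpha^2/2+c^2/4\le\omega^2$ such that
$\|\bS_{MM}\|\le1+c+2\omega^2$, and $|\bu'\bS\bw|\le\alpha(\bu'\bS\bu)^{1/2}$ for
all $\bu$ supported in $\hA$ and all unit $\bw$ supported in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:DS} to $\U$ with $x=t$. For each $O\subset A^c$, apply it to
$\Z_{*,A\cup O}$ and, given $\U$, to $\bP_{\U}\Z_{*,A\cup O}$, with
$x=2|O|\log(ep/|O|)+t$. The failure probabilities sum to at most $Ce^{-t}$. Let
$\zeta$ be the least $t\ge0$ for which all these inequalities hold. Then
$\Pr(\zeta>t)\le Ce^{-t}$, and (a) holds with
\[
n\rho_0^2=r+\zeta,\qquad n\rho^2=k+|O|\log(ep/|O|)+\zeta,\qquad O=\hA\setminus A .
\]
Let $m=k\vee\hat k$ and $Y=m/k+\zeta$. Lemma~\ref{lem:select} gives
$\Pr(\hat k>j)\le e^{-j}$ for all $j\ge k$, so $Y$ has bounded moments. By
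\eqref{eq:select}, we always have $|\hA|\le2m$ and $\Delta_m(\hA)\le2\delta s_m$.
The latter implies
\[
n\omega^2\le\big((1+\delta)|M|/m+2\delta\big)s_m .
\]
Since $s_m\le Km\ell$, (b) follows. If $p/k\to\infty$, then $s_k\sim k\ell$, and
with probability tending to one $m=k$, $|O|\le\delta k$ and
$\zeta\le\delta k\ell$. This gives (c).

For (d), assume $M\ne\emptyset$ and let $\alpha=\|\bP_{\hA}\X_{*M}\|/\sqrt n$. The
bound on $\bu'\bS\bw$ is the Cauchy--Schwarz inequality. In \eqref{eq:J}, take for
$\bw_1$ a leading eigenvector of $\bS_{MM}$, and complete it to a system whose span
contains a leading right singular vector of $\bP_{\hA}\X_{*M}$. With
$x=\|(\I-\bP_{\hA})\X\bw_1\|^2/n-1$, we obtain $\alpha^2+h(x)\le2\omega^2$ and
$\|\bS_{MM}\|\le1+x+\alpha^2$. Put $c=\sqrt{2h(x)}$ and use \eqref{eq:hinv}.
\end{proof}

The last lemma serves the lower bounds.

\begin{lemma}\label{lem:llr}
Let $\boldsymbol\xi,\tilde{\boldsymbol\xi}$ be independent $N(0,\I_n)$ vectors, and
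let $\mb y=\beta\boldsymbol\xi+\sqrt{1+c}\,\tilde{\boldsymbol\xi}$ with $c\ge0$.
Let $\cL$ be the likelihood ratio of $N(\beta\boldsymbol\xi,(1+c)\I_n)$ to
$N(0,\I_n)$ at $\mb y$. If $\frac n2(\beta^2+h(c))\le(1-\eta)x$ with
$\eta\in(0,1)$, then
\[
\Pr\big(\log\cL>(1-\eta/2)x\big)\le\exp\big(-\eta^2(x\wedge n)/C\big).
\]
\end{lemma}

\begin{proof}
We have $2\log\cL=\|\mb y\|^2-\|\tilde{\boldsymbol\xi}\|^2-n\log(1+c)$, with mean
$n(\beta^2+h(c))$. Up to a constant, it is a sum of $n$ independent copies of a
Gaussian quadratic form whose matrix has squared Frobenius norm
$(\beta^2+c)^2+2\beta^2$. By \eqref{eq:hinv}, this is at most $C(v+v^2)$ with
$v=x/n$. Bernstein's inequality at the deviation $\eta x$ gives the bound
$\exp(-\eta^2nv/(C(1+v)))$.
\end{proof}

\subsection{Proofs of Main Results}

\subsubsection{Proofs of the Upper Bounds}

\paragraph{Proof of Theorem~\ref{thm:rate}}
In the blocks $(\hA,\hA^c)$, write
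\[
\mb H=\Sig-\Sig_{\hA}=\begin{pmatrix}0&\bB'\\ \bB&\bC\end{pmatrix},\qquad
\bB=\F_{\hA^c*}\F_{\hA*}',\qquad \bC=\F_{\hA^c*}\F_{\hA^c*}'\succeq0 .
\]
Only the rows of $\bB$ and $\bC$ indexed by $M$ can be nonzero. Let
$\nu=\|(\bS-\Sig)_{\bar A\bar A}\|$, so that $\|\Sig-\hS-\mb H\|\le\nu$. Since
$\bS-\Sig=\F(\W-\I)\F'+(\F\U'\Z+\Z'\U\F')/n+(\Z'\Z/n-\I)$,
Lemma~\ref{lem:noise}(a) gives
\begin{equation}\label{eq:nu}
\nu\le C\big\{\lambda(\rho_0+\rho_0^2)+\sqrt L\,(1+\rho_0)\rho+\rho^2\big\}.
\end{equation}
By Lemma~\ref{lem:noise}(d), $\|\bB\|\le\alpha\sqrt{L+\nu}+\nu$. Put
$b=\alpha\sqrt L$ and use $\alpha\sqrt\nu\le\nu+\omega^2$. Then
\begin{equation}\label{eq:BC}
\|\bB\|\le b+2(\nu+\omega^2),\qquad \|\bC\|\le c+2(\nu+\omega^2),\qquad
\frac{b^2}{2L}+\frac{c^2}4\le\omega^2 .
\end{equation}
Thus $\|\hS-\Sig\|\le C(\nu+\sqrt L\,\omega+\omega^2)$. If $\psi\le\lambda^2$, then
$r\le n$ and $\eps\le\sqrt L$. Lemma~\ref{lem:noise}(b) now yields
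$\|\hS-\Sig\|\le C_\delta Y\sqrt\psi$. \qed

\paragraph{Proof of Theorem~\ref{thm:upper}}
Call a quantity \emph{negligible} if its norm is at most $e(\delta)\sqrt L\eps$ with
probability tending to one, uniformly over $\Theta(k,r,\lambda)$, where
$e(\delta)\to0$ as $\delta\to0$. Under \eqref{eq:regime} we have $r\ll n$,
$\lambda\sqrt{r/n}\ll\sqrt L\eps$ and $\eps\ll\sqrt L$. By \eqref{eq:nu} and
Lemma~\ref{lem:noise}(b,c), $\nu$ and $\omega^2$ are negligible. By \eqref{eq:BC}
and Lemma~\ref{lem:noise}(c), there are nonnegative multiples $\bB_0,\bC_0$ of
$\bB,\bC$ such that
\[
(\|\bB_0\|,\|\bC_0\|)\in\cE,\qquad
\bB-\bB_0\ \text{ and }\ \bC-\bC_0\ \text{ are negligible.}
\]
Form $\mb H_0$ from these blocks. Then $\Sig-\hS-\mb H_0$ is negligible. For a unit
vector $\bz$ with $t=\|\J_{\hA^c}\bz\|^2$, \eqref{eq:support} and $\bC_0\succeq0$
give
\begin{equation}\label{eq:sandwich}
-2g(t)\eps\le\bz'\mb H_0\bz\le2f(t)\eps .
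\end{equation}

$1^\circ$ \emph{Part (a).} By \eqref{eq:sandwich},
$\|\mb H_0\|\le\sqrt{\kad}\,\eps$. By Theorem~\ref{thm:rate} and the
Cauchy--Schwarz inequality, an event of vanishing probability contributes
$o(L\eps^2)$ to the risk. This proves (a).

For the other parts, it suffices to find $\tS$ whose error is at most
$\sqrt\kappa\,\eps$, respectively $\sqrt{2L}\,\eps$, plus a negligible term. To see
this, replace $\tS$ by $\hS$ whenever $\|\tS-\hS\|>5\sqrt L\eps$. For small $\delta$
this happens with vanishing probability, and the new estimator inherits the fourth
moment bound. Then take the limit along the sequence and let $\delta\to0$.

$2^\circ$ \emph{Part (b).} The functions $f$ and $g$ are concave, and the slope of
$f+g$ is $+\infty$ at $0$ and $-\infty$ at $1$. So $f+g$ has an interior maximizer
$t_*$, and $f'(t_*)=-g'(t_*)$. Let $q(t)=f(t_*)-g(t_*)+2f'(t_*)(t-t_*)$. By
concavity, $2f-q\le\sqrt\kappa$ and $2g+q\le\sqrt\kappa$ on $[0,1]$. Define
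\[
\tS=\hS+\eps\,\big(q(0)\J_{\hA}+q(1)\J_{\hA^c}\big).
\]
The quadratic form of the correction at $\bz$ is $\eps q(t)$, so
\eqref{eq:sandwich} proves (b).

Since $\kappa\sim2L$ as $\lambda\to\infty$, by passing to subsequences we may assume
in (c) that $\lambda$ is bounded. Put $R=\sqrt{2L}\,\eps$.

$3^\circ$ \emph{Part (c) for $r=1$.} Define
\[
\tS=\hS+\frac{R^2}{R\vee\hat\mu}\,\J_{\hA^c},\qquad
\hat\mu=(\|\bS_{\hA\hA}\|-1)_+ .
\]
In this step let $\mu=\|\F_{\hA*}\|^2$, $b=\|\bB\|$ and $c=\|\bC\|$. Then
$b^2=\mu c$ and $|\hat\mu-\mu|\le\nu$. Let $R_1=R\vee b$ and
$y=R_1^2/(R_1\vee\mu)$. The difference $R_1-R$ is negligible. The map
$(R,\mu)\mapsto R^2/(R\vee\mu)$ is Lipschitz, so the shift in $\tS$ differs
negligibly from $y$.

The eigenvalues of $\mb H-y\J_{\hA^c}$ are among $0$, $-y$ and those of
$\left(\begin{smallmatrix}0&b\\b&c-y\end{smallmatrix}\right)$. They lie in
$[-R_1,R_1]$ as soon as
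\begin{equation}\label{eq:rankone}
b^2\le R_1(R_1-|c-y|).
\end{equation}
If $\mu>R_1$, then $c=b^2/\mu\le y$, and the right side of \eqref{eq:rankone}
exceeds the left by $(\mu-R_1)(y-c)\ge0$. If $\mu\le R_1$, then $y=R_1$, and
\eqref{eq:rankone} asks for $b^2\le R_1c$ and $b^2/R_1^2+c/R_1\le2$. The first
inequality is clear. For the second, every $(b_0,c_0)\in\cE$ satisfies
\[
\frac{b_0^2}{R^2}+\frac{c_0}{R}\le1-\frac{c_0^2}{4\eps^2}+\frac{c_0}{\sqrt2\,\eps}\le\frac32 ,
\]
and $(b,c)$ is at negligible distance from $\cE$. So for small $\delta$,
\eqref{eq:rankone} holds with probability tending to one.

$4^\circ$ \emph{Part (c) for $k\ell\gg(rp)^{2/3}$.} Set aside three disjoint
batches of $\lceil\delta n\rceil$ rows, with sample covariance matrices
$\bS^{(1)},\bS^{(2)},\bS^{(3)}$. Compute $\bS,\hA,\hS$ from the remaining rows, and
let $n,\eps,R$ refer to those rows. This changes $\eps$ by a factor $1+O(\delta)$.

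Let the columns of $\bQ$ be $r\wedge|\hA|$ leading eigenvectors of $\bS_{\hA\hA}$.
A unit vector $\bu\in\mathbb R^{\hA}$ orthogonal to them has
$\|\F_{\hA*}'\bu\|^2\le\sigma_{r+1}(\bS_{\hA\hA})-1+\nu\le2\nu$. Hence
$\|\bB-\bB\bQ\bQ'\|\le\sqrt{2\nu\|\bC\|}$, which is negligible. Put
\[
\widehat\bB_i=\bS^{(i)}_{\hA^c\hA}\bQ,\qquad
\widehat{\mb N}_0=\widehat\bB_1'\widehat\bB_2,\qquad
\widehat{\mb N}_1=\widehat\bB_1'\big(\bS^{(3)}_{\hA^c\hA^c}-\I\big)\widehat\bB_2 .
\]
Condition on the main sample, on the event that $\|\bB\|,\|\bC\|=O(\eps)$. Each
factor of $\widehat{\mb N}_j$ is its mean, $\bB\bQ$ or $\bC$, plus an independent
noise matrix $\mb E$. For fixed unit vectors, $\Ex(\mb a'\mb E\mb b)^2=O(1/n)$, and
hence $\Ex\|\mb E\mb b\|^2$ and $\Ex\|\mb E'\mb a\|^2$ are $O(p/n)$.

Expand an entry of $\widehat{\mb N}_j$. In a term with $i\in\{1,2,3\}$ noise
factors, use the scalar bound for one of them and the vector bounds for the others.
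Since $k\ell\le p$, the second moment of the term is
\[
O\big(\eps^{2(j+2-i)}p^{i-1}n^{-i}\big)
=O\big(\eps^{2(j+2)}p^{i-1}(k\ell)^{-i}\big)
=O\big(\eps^{2(j+2)}p^2(k\ell)^{-3}\big).
\]
Summing over at most $r^2$ entries gives
\begin{equation}\label{eq:N}
\|\widehat{\mb N}_j-\bQ'\bB'\bC^j\bB\bQ\|_{\rm F}=o_{\Pr}(\eps^{j+2}),\qquad j=0,1 .
\end{equation}
Now define
\[
\hat y=\Big(\eps^2-\frac{\|\widehat{\mb N}_0\|}{2L}\Big)_+^{1/2},\qquad
\tS=\hS+\begin{pmatrix}
\bQ(\widehat{\mb N}_1-\hat y\widehat{\mb N}_0)\bQ'/(R^2-\hat y^2)&0\\0&\hat y\I
\end{pmatrix}.
\]
Let $y=(\eps^2-\|\bB_0\|^2/(2L))^{1/2}$ and $\bD=\bC_0-y\I$. Both $y^2$ and
$\hat y^2$ are at most $R^2/2$. By \eqref{eq:N}, $\hat y-y$ is negligible, and
$\Sig-\tS$ differs negligibly from
\[
\mb H_1=\begin{pmatrix}-\bB_0'\bD\bB_0/(R^2-y^2)&\bB_0'\\ \bB_0&\bD\end{pmatrix}.
\]
This choice of the corner is modeled on the norm-preserving completions of
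\cite{DKW}. From \eqref{eq:ellipse} we get $0\preceq\bC_0\preceq2y\I$, so
$\|\bD\|\le y$. Also $\|\bB_0\|^2=R^2-2Ly^2\le R^2-y^2$. Since
$(R\I\mp\bD)^{-1}\preceq(R\I\pm\bD)/(R^2-y^2)$, the Schur complement of the lower
right block in $R\I\mp\mb H_1$ satisfies
\[
R\I\pm\frac{\bB_0'\bD\bB_0}{R^2-y^2}-\bB_0'(R\I\mp\bD)^{-1}\bB_0
\succeq R\Big(\I-\frac{\bB_0'\bB_0}{R^2-y^2}\Big)\succeq0 .
\]
Hence $\|\mb H_1\|\le R$. \qed

\paragraph{Proof of Theorem~\ref{thm:rank}}
The matrix $\X-\Z$ has rank at most $r$, so
$\sigma_{r+1}(\bS_{GG})\le\|\Z_{*G}\|^2/n$ for every $G$. Apply
Lemma~\ref{lem:null} to the data $\Z$, with $A=\emptyset$ and
$t=\delta(\log p)/K_0$. Since $s_j\ge\log p$, with probability tending to one
\[
\frac n2\,h\big(\|\Z_{*G}\|^2/n-1\big)\le(1+2\delta)s_{|G|}\qquad
\text{for all }G\neq\emptyset .
\]
On this event $\hat r\le r$.

Now let $r\ge1$. Decreasing $\lambda$ enlarges the class, so we may assume
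$h(\lambda)=2(1+\eta)\eps^2$. Then $\lambda\ge2\eps$, and therefore
$L\sqrt{k/n}\ll\lambda$. By \eqref{eq:DS},
\[
\sigma_r(\bS_{AA})\ge\sigma_r(\V'\bS\V)\ge L\big(1-O_{\Pr}(\sqrt{k/n})\big)
=1+(1-o_{\Pr}(1))\lambda .
\]
We have $h(\theta\lambda)\ge\theta^2h(\lambda)$ for $\theta\in[0,1]$, and
$s_{|A|}\le s_k\sim k\ell$. So the choice $G=A$ shows that $\hat r\ge r$ with
probability tending to one. \qed

\paragraph{Proof of Theorem~\ref{thm:sub}}
Let $\bPhi=\X_{*\bar A}'\U\W^{-1/2}/n$, so that
$\bPhi\bPhi'=\X_{*\bar A}'\bP_{\U}\X_{*\bar A}/n$. By Lemma~\ref{lem:noise}(a),
\[
\bS_{\bar A\bar A}=\I+\bPhi\bPhi'+\mb E,\qquad
\|\mb E\|\le C(\rho+\rho^2),\qquad
\|\bPhi-\F_{\bar A*}\W^{1/2}\|\le C\rho .
\]
These bounds do not involve $\lambda_1$. Put
\[
\lambda_*=\lambda(1\wedge\sigma_r(\W)),\qquad
a=\frac{\sqrt{1+\lambda_*}}{\lambda_*}\rho,\qquad
b=\frac{\sqrt{1+\lambda_*}}{\lambda_*}\omega,\qquad \tau=a+b .
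\]
Suppose first that $\tau$ is below a small absolute constant. Then
$\|\mb E\|\le Ca\lambda_*$ and $\rho\le a\sqrt{\lambda_*}$, so
$\sigma_r(\bPhi)^2\ge(1-C\tau)\lambda_*$. Lemma~\ref{lem:noise}(d) gives
$\|\bPhi_{M*}\|^2\le2\omega+2\omega^2+\|\mb E\|\le C\tau\lambda_*$. Hence
\begin{equation}\label{eq:visible}
\sigma_r(\bPhi_{\hA*})^2\ge(1-C\tau)\lambda_* .
\end{equation}
It follows that $\F_{\hA*}$ has rank $r$, and therefore $|M|\le k-r$.

We now sharpen the bound on $\bPhi_{M*}$. Let $\bw$ and $\bz$ be leading left and
right unit singular vectors of this matrix. By \eqref{eq:visible}, there is $\bu$
supported in $\hA$ with $\bPhi'\bu=\bz$ and $\|\bu\|^2\le(1+C\tau)/\lambda_*$. Then
\[
\bu'\bS\bw\ge\|\bPhi_{M*}\|-Ca\sqrt{\lambda_*},\qquad
\bu'\bS\bu\le(1+C\tau)\frac{1+\lambda_*}{\lambda_*}.
\]
Lemma~\ref{lem:noise}(d), in which $\alpha\le\sqrt2\,\omega$, yields
$\|\bPhi_{M*}\|/\sigma_r(\bPhi)\le(1+C\tau)\sqrt2\,b+Ca$.

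Pad all matrices with zero rows, and measure the distance between two
$r$-dimensional spaces by the norm of the difference of their projections. The
column spaces of $\V$ and $\bPhi$ are within $Ca$. Those of $\bPhi$ and
$\bPhi_{\hA*}$ are within $\|\bPhi_{M*}\|/\sigma_r(\bPhi)$. By the $\sin\theta$
theorem \cite[Proposition~1]{CMW}, a symmetric perturbation moves a leading
eigenspace by at most twice its norm divided by the eigengap. So the column space of
$\bPhi_{\hA*}$ is within $2\|\mb E\|/\sigma_r(\bPhi_{\hA*})^2\le Ca$ of the range of
$\widehat\bPi$. We conclude that
\begin{equation}\label{eq:subdet}
\|\widehat\bPi-\V\V'\|\le(1+C\tau)\sqrt2\,b+Ca .
\end{equation}
In probability, $\lambda_*/\lambda\to1$ and $\tau\to0$. By
Lemma~\ref{lem:noise}(c) and $|M|\le k-r$, the squared loss satisfies the asserted
bound with probability tending to one.

It remains to control the exceptional event. The loss is at most one, so by
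\eqref{eq:subdet} it is always at most
\[
C\tau\le C_\delta\sqrt Y\,(1\vee\|\W^{-1}\|)\,\sqrt L\eps/\lambda .
\]
By \eqref{eq:DS}, $\Pr(\|\W^{-1}\|>4)\le2e^{-n/C}$. Also
$\|\W^{-1}\|\le\tr\W^{-1}$, a sum of $r$ variables each distributed as
$n/\chi^2_{n-r+1}$, whose moments are at most polynomial in $n$. So every fixed
moment of $\|\W^{-1}\|$ is eventually bounded. By the Cauchy--Schwarz inequality,
the exceptional event contributes $o(L\eps^2/\lambda^2)$. \qed

\subsubsection{Proofs of the Lower Bounds}

\paragraph{Proof of Theorem~\ref{thm:lower}}
Fix $\eta\in(0,1)$, to be sent to zero at the end. Let $N=\lfloor p/k\rfloor$, so
that $\log N\sim\ell$.

$1^\circ$ \emph{Parts (a) and (d).} We use the independent blocks prior from sparse
mean estimation \cite{Jbook}. Let $r_0=1$ for (a) and $r_0=r$ for (d), and put
$k'=k-r_0$. We may assume $k'\ge1$. Take $k'$ disjoint groups of $N$ coordinates
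outside $[r_0]$, and choose an index $I_j$ uniformly and independently in each.
Set $\bw=k'^{-1/2}\sum_j\mb e_{I_j}$ and
\[
\tau^2=2(1-\eta)\frac{Lk'\log N}{n\lambda^2}\to0,\qquad
\bv=\sqrt{1-\tau^2}\,\mb e_1+\tau\bw,\qquad
\bPi=\bv\bv'+\sum_{i=2}^{r_0}\mb e_i\mb e_i' .
\]
Let $\Sig=\I+\lambda\bPi$. Outside the first coordinate, $\bPi\mb e_1$ equals
$\tau\sqrt{1-\tau^2}\,\bw$. The spectral norm dominates the norm of a column, so
both parts follow if the Bayes risk for $\bw$ under squared Euclidean loss tends to
one. If $\pi$ is the posterior law of $I_j$, the Bayes risk for $\mb e_{I_j}$ is
$1-\Ex\sum_i\pi_i^2\ge1-\Ex\max_i\pi_i$. It is thus enough to show that the best
probability of guessing $I_j$ tends to zero, even when the other indices are
revealed.

Let $\Pr_i$ be the law of $\X$ when $I_j=i$. Let $\mathsf Q$ be the law obtained by
setting the $j$th group of $\bv$ to zero. Put $a=\lambda\tau^2/k'$. Under $\Pr_i$,
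the $i$th variable has variance $1+a$. Its conditional variance given the other
variables is the ratio of determinants $L/(L-a)$. So $d\Pr_i/d\mathsf Q$ has the
form in Lemma~\ref{lem:llr}, with $\beta^2+c=a$ and $1+c=L/(L-a)$. Moreover
\[
\frac n2\big(\beta^2+h(c)\big)=\frac n2\big(a+\log(1-a/L)\big)
\le\frac{na\lambda}{2L}=(1-\eta)\log N .
\]
For any guess $\hat I$, the usual strong converse argument gives
\[
\frac1N\sum_i\Pr_i(\hat I=i)\le
\max_i\Pr_i\Big(\frac{d\Pr_i}{d\mathsf Q}>N^{1-\eta/2}\Big)
+N^{-\eta/2}\sum_i\mathsf Q(\hat I=i).
\]
This tends to zero by Lemma~\ref{lem:llr}, since $n,N\to\infty$.

$2^\circ$ \emph{The families for (b) and (c).} If $\lambda\to\infty$, then
$\kappa\sim\kad\sim2L$ and (a) applies. So we may assume that $\lambda$ is bounded.
Then $\eps\ll\lambda$ and $k\ll n$. Let $m=\lceil\vartheta r\rceil$, where
$\vartheta\to0$ so slowly that $\log(k/m)\ll\ell$ and, in case (b), $m\gg\ell^2$.
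We have $m\ll k$, and eventually $m+1\le r$.

Use \eqref{eq:prior} with $k-m$ in place of $k$ and with
$\mu=\lambda-\sqrt{\lambda\eps}\sim\lambda$. Given $(b_0,c_0)\in\cE$ and a sign,
take
\[
\beta=\pm(1-\eta)b_0/\sqrt{1+\mu},\qquad c=(1-\eta)c_0+\beta^2/\mu .
\]
Since $\beta^2$ and $\beta^2/\mu$ are $o(\eps)$, in spectral norm
\begin{equation}\label{eq:pert}
\Sig_{\bu,\bw}-\Sig_0=(1-\eta)\big\{\pm b_0(\bu\bw'+\bw\bu')+c_0\bw\bw'\big\}+o(\eps).
\end{equation}
The matrix $\Sig_{\bu,\bw}-\I$ is positive semidefinite because $\mu c\ge\beta^2$.
It has rank at most $m+1$, at most $k$ nonzero rows, and norm at most
$\mu+O(\eps)\le\lambda$. So $\Sig_{\bu,\bw}\in\Theta(k,r,\lambda)$. As
$h(c)\le c^2/2$, the left side of \eqref{eq:KL} is at most
$((1-\eta)^2+o(1))k\ell$. Hence Proposition~\ref{prop:hidden} applies.

$3^\circ$ \emph{Part (b).} Let $t=t_*$ be the maximizer in \eqref{eq:kappa}. Family
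$+$ uses the plus sign and the maximizer of the first problem in
\eqref{eq:support}. Family $-$ uses the minus sign and
$(b_0,c_0)=(\sqrt{2L}\,\eps,0)$. All their members lie within $C_1\eps$ of
$\Sig_0$, for a constant $C_1$. Replacing an estimator by $\Sig_0$ when it is
farther than $2C_1\eps$ from $\Sig_0$ does not increase its loss on these families.
So we may assume that $\mb T=\tS-\Sig_0$ has norm at most $2C_1\eps$.

The number $x=\Ex_0\tr(\mb T\mb K)$ is the same for both families. By
Proposition~\ref{prop:hidden}(b) and \eqref{eq:pert},
\begin{align*}
\bar\Ex_+\,\bz'(\Sig_{\bu,\bw}-\tS)\bz&=2(1-\eta)f(t_*)\eps-x+o(\eps),\\
\bar\Ex_-\,\bz'(\tS-\Sig_{\bu,\bw})\bz&=2(1-\eta)g(t_*)\eps+x+o(\eps).
\end{align*}
Each left side is at most the mean spectral error on its family. Averaging the two
lines and using Jensen's inequality gives
$\sqrt{\cR^*}\ge(1-\eta-o(1))\sqrt\kappa\,\eps$.

$4^\circ$ \emph{Part (c).} By \eqref{eq:support} and \eqref{eq:pert}, one of the
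families has $\|\Sig_{\bu,\bw}-\Sig_0\|\ge(1-\eta-o(1))\sqrt{\kad}\,\eps$. The
matrix $\Sig_0$ lies in $\Theta(m,m,\lambda)$. The rate $\psi$ of that class is
$o(\eps^2)$, since $m\ll k$. A rate-adaptive estimator therefore has
$\|\tS-\Sig_0\|=o_{\Pr}(\eps)$ under $\Pr_0$. By Proposition~\ref{prop:hidden}(a),
the same holds under $\bar\Pr$. The triangle inequality completes the proof. \qed

\paragraph{Proof of Theorem~\ref{thm:ranklower}}
Apply Proposition~\ref{prop:hidden}(a) with $m=k$, $N=\lfloor p/k\rfloor-1$,
$\mu=\beta=0$, $c=\lambda$, and $\eta/2$ in place of $\eta$. \qed

\subsection{Proof of Proposition~\ref{prop:hidden}}

Write $\theta=(\bu,\bw)$, and let $\cL_\theta$ be the likelihood ratio of $\X$ under
$\Sig_\theta$ to $\Pr_0$. Likelihood ratios are unchanged when the first $m$ columns
are rescaled, so we compute them with $\mu=0$. Set
\[
j_0=\vartheta m/\log^2N,
\]
where $\vartheta\to0$ so slowly that $\log(k/j_0)\ll\log N$ and, in case (b),
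$j_0\to\infty$.

$1^\circ$ \emph{Truncation.} For $T\subset\supp(\bw)$, let $\cL_{\theta,T}$ be the
likelihood ratio of the columns in $[m]\cup T$. Let $\cL^\circ_\theta$ equal
$\cL_\theta$ on the event that
\[
\cL_{\theta,T}\le N^{(1-\eta/2)|T|}\qquad
\text{for all }T\subset\supp(\bw)\text{ with }|T|>j_0,
\]
and zero otherwise. If $|T|=j$, then $\cL_{\theta,T}$ has the form in
Lemma~\ref{lem:llr} with parameters $(\beta\sqrt{j/k},\,cj/k)$. By \eqref{eq:KL}
and the convexity of $h$, that lemma applies with $x=j\log N$. Uniformly in $j>j_0$,
\begin{equation}\label{eq:entropy}
\log\binom kj\le\big(j\log(ek/j_0)\big)\wedge k\ll(j\log N)\wedge n .
\end{equation}
A union bound therefore gives, uniformly in $\theta$,
\begin{equation}\label{eq:trunc}
\Ex_0(\cL_\theta-\cL^\circ_\theta)\le\sum_{j\ge1}N^{-\eta^2j/C}+ke^{-\eta^2n/C}\to0 .
\end{equation}

$2^\circ$ \emph{Reduction to a weighted second moment.} In case (a) let
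$\phi_\theta=1$. In case (b) let $\phi_\theta=\mb K^{-1/4}\bz\bz'\mb K^{-1/4}$,
with inverses taken on the first $m+kN$ coordinates. There $\mb K$ is diagonal,
with entries $(1-t)/m$ and $t/(kN)$. It suffices to prove that
\begin{equation}\label{eq:goal}
\Ex_0\big\|\Ex_\theta(\cL^\circ_\theta-1)\phi_\theta\big\|_{\rm F}^2\to0 .
\end{equation}
Indeed, \eqref{eq:trunc} and \eqref{eq:goal} give (a) at once. They give (b)
because $\bz'\mb T\bz=\langle\mb K^{1/4}\mb T\mb K^{1/4},\phi_\theta\rangle$ and
$\|\mb K^{1/4}\mb T\mb K^{1/4}\|_{\rm F}\le\|\mb T\|(\tr\mb K)^{1/2}\le1$, by
H\"older's inequality for Schatten norms.

Let $\tilde\theta=(\tilde\bu,\tilde\bw)$ be an independent copy of $\theta$. Let
$H\sim\mathrm{Bin}(k,1/N)$ be the size of the common support of $\bw$ and
$\tilde\bw$. Write
\[
\varrho=\bu'\tilde\bu=a/\sqrt m,\qquad q=\bw'\tilde\bw=b\sqrt H/k ,
\]
with $b=0$ if $H=0$. Given $H$, the variables $a$ and $b$ are independent normalized
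sums of Rademacher variables, and so are sub-Gaussian with variance proxy one. The
weight $\Psi=\langle\phi_\theta,\phi_{\tilde\theta}\rangle$ equals $1$ in case (a).
In case (b),
\[
\Psi=\big(\sqrt{1-t}\,a+\sqrt{tNH/k}\,b\big)^2\le a^2+(NH/k)\,b^2 .
\]
In both cases $\Psi\ge0$ and $\Ex\Psi=1$. Expanding the square and using
\eqref{eq:trunc}, we bound the left side of \eqref{eq:goal} by
\begin{equation}\label{eq:second}
\Ex\big[\Psi\,(\Ex_0\cL^\circ_\theta\cL^\circ_{\tilde\theta}-1)_+\big]+o(1).
\end{equation}

$3^\circ$ \emph{Large overlaps.} Let $T$ be the common support, with
$|T|=H>j_0$. Under $\Pr_0$, given the columns in $[m]\cup T$, the ratios
$\cL_\theta$ and $\cL_{\tilde\theta}$ are independent, with means $\cL_{\theta,T}$
and $\cL_{\tilde\theta,T}$. Hence
\[
\Ex_0\cL^\circ_\theta\cL^\circ_{\tilde\theta}
\le N^{(1-\eta/2)H}\,\Ex_0\cL_{\tilde\theta,T}=N^{(1-\eta/2)H}.
\]
We have $\Pr(H=j)\le\binom kjN^{-j}$. By \eqref{eq:entropy}, these pairs contribute
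at most $\sum_{j>j_0}\Ex[\Psi\mid H=j]\,N^{-\eta j/4}$ to \eqref{eq:second}. In case
(a) this tends to zero. It does so in case (b) too, because $\Ex[\Psi\mid H]\le N$
and $j_0\to\infty$.

$4^\circ$ \emph{Small overlaps.} Let $H\le j_0$ and $\gamma=\beta^2+c$. From
\eqref{eq:KL}, \eqref{eq:hinv} and $k\le n$,
\[
n\beta^2\le2k\log N,\qquad \gamma\le C\log N,\qquad n\gamma^2\le Ck\log^2N .
\]
Since $|q|\le\vartheta/\log^2N$, we have $\gamma|q|\to0$. The Gaussian integral,
also used in \cite{CMW}, is
\[
\Ex_0\cL_\theta\cL_{\tilde\theta}
=\det\big(\I-(\Sig_\theta-\I)(\Sig_{\tilde\theta}-\I)\big)^{-n/2}
=\big\{(1-\beta^2\varrho q)^2-\gamma^2q^2\big\}^{-n/2}.
\]
For the second equality, the determinant reduces to
$\det(\I_2-\mb M)\det(\I_2+\mb M)$ with
$\mb M=\left(\begin{smallmatrix}0&\beta\\ \beta&\gamma\end{smallmatrix}\right)
\mathrm{diag}(\varrho,q)$. The first equality requires
$\Sig_\theta^{-1}+\Sig_{\tilde\theta}^{-1}-\I\succ0$. This holds at $q=0$, where the
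integral equals one. It persists as $\tilde\bw$ is rotated from there to its given
position, because the determinant of this matrix is a positive multiple of the
expression in braces. Thus
\[
\Ex_0\cL_\theta\cL_{\tilde\theta}
\le\exp\big(2n\beta^2|\varrho q|+n\gamma^2q^2\big)
\le\exp\big(C\sqrt\vartheta\,(a^2+b^2)\big).
\]
By sub-Gaussianity,
\[
\Ex\Big[(1+a^2+b^2)\big(e^{C\sqrt\vartheta(a^2+b^2)}-1\big)\,\Big|\,H\Big]\le C\sqrt\vartheta .
\]
Since $\Ex(NH/k)=1$, the small overlaps contribute $O(\sqrt\vartheta)$ to
\eqref{eq:second}. This proves \eqref{eq:goal}. \qed

\end{document}
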